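\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Act}{\mathcal S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf Dyons of arbitrary magnetic charge for the Yang--Mills--Higgs equations with positive self-coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dyon is a static solution of the $SU(2)$ Yang--Mills--Higgs equations which has finite energy and carries both magnetic and electric charge. For positive Higgs self-coupling, the classical existence proof uses spherical symmetry and gives only magnetic charge $\pm1$. We prove that dyons exist for every nonzero magnetic charge, every positive self-coupling, and every positive asymptotic value of the electric potential up to the mass threshold. The threshold itself is included. There the reduced action no longer controls the energy, and the missing decay comes from Coulomb repulsion. The electric charge can also be prescribed, in a range which grows with the magnetic charge.
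\end{abstract}

\section{Introduction}

Julia and Zee \cite{JZ} observed that the monopole of 't~Hooft \cite{tH} and Polyakov \cite{Po} can carry electric charge. Such solutions are called dyons. Their existence is a question about an indefinite functional, because the time component of the connection enters the action with a negative sign.

Identify the Lie algebra of $SU(2)$ with $(\R^3,\times)$. A static field on $\R^3$ consists of an $\R^3$-valued one-form $A$, a Higgs field $\phi:\R^3\to\R^3$ and an electric potential $\psi:\R^3\to\R^3$. Put
\[
D_i=\partial_i+A_i\times,\qquad F_{ij}=\partial_iA_j-\partial_jA_i+A_i\times A_j,\qquad |F|^2=\sum_{i<j}|F_{ij}|^2 .
\]
For a coupling constant $\lambda\ge0$, the action is
\begin{equation}\label{action}
\Act(A,\phi,\psi)=E(A,\phi)-\frac12\int\big(|D\psi|^2+|\psi\times\phi|^2\big),
\end{equation}
where
\[
E(A,\phi)=\frac12\int\Big(|F|^2+|D\phi|^2+\frac\lambda4(1-|\phi|^2)^2\Big).
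\]
The \emph{energy} is obtained by changing the minus sign in \eqref{action} to a plus sign. With summation over repeated indices and $D^2=D_iD_i$, the field equations are
\begin{equation}\label{eq}
\begin{aligned}
D_iF_{ij}&=\phi\times D_j\phi-\psi\times D_j\psi,\\
D^2\phi&=\psi\times(\psi\times\phi)+\tfrac\lambda2(|\phi|^2-1)\phi,\\
D^2\psi&=\phi\times(\psi\times\phi).
\end{aligned}
\end{equation}
The last equation is Gauss's law.

By a \emph{dyon with parameter $\nu>0$} we mean a smooth solution of \eqref{eq} on $\R^3$, of finite energy, such that
\begin{equation}\label{bc}
|\phi|\to1\quad\hbox{and}\quad \psi-\nu\phi\to0\qquad\hbox{uniformly as }|x|\to\infty .
\end{equation}
Its \emph{magnetic charge} $k$ is the degree of $\phi/|\phi|$ on large spheres. Its \emph{electric charge} is
\begin{equation}\label{charge}
Q=\lim_{R\to\infty}\frac1{4\pi}\int_{|x|=R}\la\phi,D_r\psi\ra=\frac1{4\pi}\int\la D\phi,D\psi\ra ,
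\end{equation}
where the second equality follows from Gauss's law. At infinity, the components of the fields orthogonal to $\phi$ have squared mass $1-\nu^2$. Thus $\nu=1$ is the mass threshold.

The earlier results closest to ours are the following.
\begin{itemize}
\item[1.] For $\lambda=0$ one can use the first order equations of Bogomolny \cite{Bo}. Prasad and Sommerfield \cite{PS} found the explicit solution with $k=1$. Taubes constructed solutions for all $k$ (see \cite{JT}), and axially symmetric ones were found in \cite{Wa,PR}. After a rescaling, each of these gives dyons with $\psi=\nu\phi$ and $\nu<1$. For $\lambda>0$ and $k\ne0$, the relation $\psi=\nu\phi$ is incompatible with \eqref{eq}.
\item[2.] For $\lambda>0$ and $k=1$, the spherically symmetric monopole ($\psi=0$) was obtained by Tyupkin, Fateev and Shvarts \cite{TFS}. Schechter and Weder \cite{SW} proved the existence of the Julia--Zee dyon for $\nu<1$, by constrained minimization for the radial equations (see also \cite{Ya}). Spherical symmetry cannot give $|k|\ge2$ \cite{WG}.
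\item[3.] For $\lambda>0$ and $\psi=0$, Sibner and Talvacchia \cite{ST} obtained non-minimal solutions by min--max methods. These have no electric charge.
\item[4.] For $\lambda>0$ and $k\ge2$, Hartmann, Kleihaus and Kunz \cite{HKK} computed dyons numerically, using the axially symmetric ansatz of Rebbi and Rossi \cite{RR}.
\end{itemize}

To our knowledge, it has remained open whether dyons with $|k|\ge2$ exist for any $\lambda>0$. We answer this question for all $\lambda>0$ and all $0<\nu\le1$.

\begin{theorem}\label{main}
Let $\lambda>0$ and let $k\ge1$ be an integer. There is a number $q_k(\lambda)\ge c\sqrt k/(1+\lambda)$, where $c>0$ is an absolute constant, with the following properties.
\begin{itemize}
\item[(i)] For every $0<\nu\le1$ there is a dyon with parameter $\nu$, magnetic charge $k$ and electric charge $Q\ge\nu\, q_k(\lambda)$.
\item[(ii)] For every $0<q\le q_k(\lambda)$ there is a dyon with magnetic charge $k$, electric charge $q$ and parameter $\nu<1$.
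\end{itemize}
All these dyons are axially symmetric.
\end{theorem}

The symmetries $(\phi,\psi)\mapsto(-\phi,-\psi)$ and $\psi\mapsto-\psi$ give the other signs of the two charges.

The proof has three ingredients. First, we solve Gauss's law for $\psi$, which leaves a functional of $(A,\phi)$ that is bounded below when $\nu\le1$. This way of eliminating a negative direction is well known. It was used for radial dyons in \cite{SW}, for liquid crystals in \cite{HKL}, and for geodesics of stationary spacetimes in \cite{GP,CFS}.

Second, we minimize over \emph{all} finite energy fields with the axial and reflection symmetries of the ansatz in \cite{RR}, without prescribing the degree. This class is weakly closed, and each dyon in it has degree $\pm k$. So we do not need to prevent loss of energy at infinity.

Third, we let $\nu\to1$. The variational bounds do not give finite energy in the limit. We show that the Coulomb potential $1-|\psi|^2$, which acts as a squared mass of size at least $c/|x|$, dominates all the other interactions at infinity. The argument uses the splitting into longitudinal and transverse fields from \cite{JT}.

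Section~\ref{s2} collects the facts from gauge theory that we need. Section~\ref{s3} introduces the reduced functional, and Section~\ref{s4} the symmetric class. The dyons with $\nu<1$ are obtained in Section~\ref{s5}. The threshold is treated in Section~\ref{s6}, whose main step is Proposition~\ref{decay}. The Appendix discusses the hypotheses and the limits of the result.

\section{Tools in gauge theory}\label{s2}

From now on $\lambda>0$. We write $B_R(x)$ for a ball, $B_R=B_R(0)$, and $\|\cdot\|_p$ for the $L^p$ norm on $\R^3$. Fields are of class $H^1_\loc$. We often use Kato's inequality $|\nabla|\eta||\le|D\eta|$. With the Sobolev embedding, it shows that $\eta$ is bounded in $H^1$ of a ball whenever $\eta$ and $D\eta$ are bounded in $L^2$ and $A$ is bounded in $H^1$ there.

A \emph{gauge transformation} is an $H^2_\loc$ map $u$ into $SO(3)$. In particular it is continuous. It sends $(A,\phi,\psi)$ to $(A',u\phi,u\psi)$, where $A'=u\cdot A$ is defined by
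\begin{equation}\label{gauge}
du=u[A]-[A']u
\end{equation}
and $[v]$ is the skew matrix of $v\times$. On a ball, \eqref{gauge} has three consequences:
\begin{itemize}
\item If $A$ and $A'$ are bounded in $H^1$, then $u$ is bounded in $W^{1,6}$, and hence in $H^2$.
\item If $A$ and $A'$ are smooth, so is $u$.
\item The map $u$ is determined by $A$, $A'$ and its value at one point, because the difference of two solutions has constant Hilbert--Schmidt norm.
\end{itemize}

We use the following two results of Uhlenbeck \cite{Uh} (see also \cite{We}).

\begin{theorem}\label{uhl}
Let $B\subset\R^3$ be a ball.
\begin{itemize}
\item[(a)] There is an absolute constant $\epsilon_0>0$ such that every $A\in H^1(B)$ with $\|F\|_{L^{3/2}(B)}\le\epsilon_0$ is $H^2(B)$-gauge equivalent to a connection $A'$ with $\partial_iA'_i=0$ and $\|A'\|_{H^1(B)}\le C_B\|F\|_{L^2(B)}$.
\item[(b)] A sequence of connections in $H^1(B)$ whose curvatures are bounded in $L^2(B)$ has a subsequence which converges weakly in $H^1(B)$ after $H^2(B)$ gauge transformations.
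\end{itemize}
\end{theorem}

\begin{proposition}\label{reg}
Let $(A,\phi,\psi)\in H^1_\loc$ be a weak solution of \eqref{eq}.
\begin{itemize}
\item[(a)] After a gauge transformation $u$ with $u(0)=1$, the solution is smooth and $x_iA_i=0$.
\item[(b)] Assume that $F\in L^2$, $1-|\phi|^2\in L^2$, $\psi-\nu\phi\in L^6$ and
\[
\sup_x\int_{B_1(x)}\big(|D\phi|^2+|D\psi|^2\big)<\infty .
\]
Then \eqref{bc} holds, and $F$, $D\phi$, $D\psi$, $\psi\times\phi$ tend to zero at infinity together with all their covariant derivatives. For large $|x|$ there is a gauge on $B_{1/2}(x)$ in which $A,\phi,\psi$ are bounded in every $C^m$, uniformly in $x$.
\end{itemize}
\end{proposition}

\begin{proof}
In a gauge given by Theorem~\ref{uhl}(a), the triple $U=(A,\phi,\psi)$ satisfies a system
\[
\Delta U=U*\nabla U+P(U),
\]
where $*$ is bilinear and $P$ is a cubic polynomial. The right side lies in $L^{3/2}$. Hence $U\in W^{2,3/2}_\loc$, so $\nabla U\in L^3_\loc$ and $U\in L^p_\loc$ for all $p<\infty$. The right side then lies in $L^2_\loc$. The usual bootstrap shows that $U$ is smooth, with interior $C^m$ bounds depending only on its $H^1$ norm.

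(a) Such gauges exist on a small ball around every point, and their transition functions are smooth by \eqref{gauge}. They define a smooth bundle with a smooth connection. Parallel transport along the rays from the origin gives the required gauge.

(b) Let $|x_j|\to\infty$, and use Theorem~\ref{uhl}(a) on $B_1(x_j)$. Then $A\to0$ in $H^1$, while $\phi$ and $\psi$ remain bounded in $H^1$. This gives the $C^m$ bounds. A subsequence of the translated fields converges smoothly on $\overline{B_{1/2}}$ to a solution with $A=0$, $|\phi|=1$ and $\psi=\nu\phi$. By \eqref{eq}, the limit $\phi$ is harmonic. As it has constant norm, it is constant. The remaining assertions follow.
\end{proof}

We also need a form of Bogomolny's inequality (cf.\ \cite{Bo,JT}).

\begin{lemma}\label{bog}
Let $(A,\phi)$ be smooth, with $E(A,\phi)<\infty$ and $|\phi|\to1$ at infinity. Let $d$ be the degree of $\phi/|\phi|$ on large spheres. If $\chi-\phi\in L^6$ and $D\chi\in L^2$, then
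\[
4\pi|d|\le\|F\|_2\,\|D\chi\|_2 .
\]
\end{lemma}

\begin{proof}
Let $n$ be a smooth field equal to $\phi/|\phi|$ outside a ball. Then $\eta=\chi-n$ satisfies $\eta\in L^6$ and $D\eta\in L^2$. For standard cutoff functions $\kappa_R$, equal to $1$ on $B_R$,
\begin{equation}\label{cut}
\|\eta\,\nabla\kappa_R\|_2\le\|\nabla\kappa_R\|_3\,\|\eta\|_{L^6(|x|>R)}\to0 .
\end{equation}
So the Bianchi identity gives $\int\la F\wedge D\eta\ra=0$, and
\[
\int\la F\wedge D\chi\ra=\lim_{R\to\infty}\int_{|x|=R}\la n,F\ra .
\]
Where $|n|=1$, a direct computation gives
\[
\la n,F_{ij}\ra=\la n,D_in\times D_jn\ra+\partial_i\la n,A_j\ra-\partial_j\la n,A_i\ra-\la n,\partial_in\times\partial_jn\ra .
\]
Since $Dn\in L^2$, the integral of the first term over $|x|=R$ tends to zero along a sequence of radii. The limit above is therefore $-4\pi d$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The reduced functional}\label{s3}

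Let $\C$ be the set of pairs $(A,\phi)\in H^1_\loc$ with $E(A,\phi)<\infty$. For such a pair put
\[
(\eta,\eta')=\int\big(\la D\eta,D\eta'\ra+\la\eta\times\phi,\eta'\times\phi\ra\big),\qquad \|\eta\|^2=(\eta,\eta),
\]
\[
\HH=\{\eta\in H^1_\loc\cap L^6:\ \|\eta\|<\infty\}.
\]
The inequalities of Kato and Sobolev give $\|\eta\|_6\le C\|\eta\|$ on $\HH$, with an absolute constant. Thus $\HH$ is a Hilbert space. By \eqref{cut} and mollification, $C_c^\infty$ is dense in it.

Note that $\|\phi\|^2=\|D\phi\|_2^2<\infty$. Let $\chi=\chi(A,\phi)$ be the unique minimizer of $\|\cdot\|^2$ on the affine space $\phi+\HH$, and put
\[
I(A,\phi)=\|\chi\|^2 .
\]
The field $\chi$ is characterized by $(\chi,\eta)=0$ for all $\eta\in\HH$. In other words, $\psi=\nu\chi$ is the unique weak solution of Gauss's law in $\nu\phi+\HH$. Taking $\eta=\phi-\chi$ gives
\begin{equation}\label{pyth}
\|D\phi\|_2^2=I+\|\phi-\chi\|^2,\qquad \int\la D\phi,D\chi\ra=I .
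\end{equation}
In particular, the electric charge of $\psi=\nu\chi$ is $Q=\nu I/4\pi$.

For $0\le\nu\le1$, define the reduced functional
\[
\J_\nu(A,\phi)=\Act(A,\phi,\nu\chi)=E-\frac{\nu^2}2I .
\]
By \eqref{pyth},
\begin{equation}\label{J}
\J_\nu=\frac12\|F\|_2^2+\frac\lambda8\big\|1-|\phi|^2\big\|_2^2+\frac{1-\nu^2}2\|D\phi\|_2^2+\frac{\nu^2}2\|\phi-\chi\|^2 .
\end{equation}
Hence $(1-\nu^2)E\le\J_\nu\le E$.

To prescribe an electric charge $q>0$, we use
\begin{equation}\label{K}
\K_q=\max_{0\le\nu\le1}\big(\J_\nu+4\pi q\nu\big)=E+\Phi_q(I),
\end{equation}
where
\[
\Phi_q(I)=\begin{cases}8\pi^2q^2/I&\hbox{if }I\ge4\pi q,\\ 4\pi q-I/2&\hbox{if }I\le4\pi q.\end{cases}
\]
Thus $E\le\K_q\le E+4\pi q$. The function $\Phi_q$ is $C^1$, and for $I>0$
\begin{equation}\label{nu}
\Phi_q'(I)=-\nu^2/2\qquad\hbox{with}\quad\nu=\min\{1,\,4\pi q/I\}.
\end{equation}

\begin{lemma}\label{lsc}
The functionals $\J_\nu$, $0\le\nu\le1$, and $\K_q$ are sequentially lower semicontinuous on $\C$ for weak $H^1_\loc$ convergence.
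\end{lemma}

\begin{proof}
By density, $\J_\nu$ is the supremum over $\eta\in C_c^\infty$ of
\[
\Act(A,\phi,\nu\phi+\eta)=\Big(E-\frac{\nu^2}2\|D\phi\|_2^2\Big)-\nu\int\la D\phi,D\eta\ra-\frac12\|\eta\|^2 .
\]
Along a weakly convergent sequence, $A$ and $\phi$ converge in $L^4_\loc$, and $F$ and $D\phi$ converge weakly in $L^2_\loc$. The expression in parentheses is a nonnegative combination of squared $L^2$ norms, so it is lower semicontinuous. The other two terms are continuous, because $D\eta$ and $\eta\times\phi$ converge strongly in $L^2$. A supremum of lower semicontinuous functions is lower semicontinuous. This applies first to $\J_\nu$, and then to $\K_q$.
\end{proof}

\begin{lemma}\label{env}
Let $(A,\phi)\in\C$ and $(a,b)\in C_c^\infty$. Denote by $\|\cdot\|_t$ the norm associated with $(A+ta,\phi+tb)$. Then, with $\chi=\chi(A,\phi)$,
\[
I(A+ta,\phi+tb)=\|\chi\|_t^2+O(t^2).
\]
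\end{lemma}

\begin{proof}
Neither $\HH$ nor the affine space $\phi+tb+\HH=\chi+\HH$ depends on $t$. For small $t$ and all $\eta\in\HH$ we have $\|\eta\|_t^2\ge\frac12\|\eta\|^2$. Since $(\chi,\eta)=0$, we also have $|(\chi,\eta)_t|\le C|t|\,\|\eta\|$. Therefore $\|\chi+\eta\|_t^2\ge\|\chi\|_t^2-Ct^2$. The choice $\eta=0$ gives the upper bound.
\end{proof}

\section{The axially symmetric class}\label{s4}

Let $R_\alpha$ be the rotation through the angle $\alpha$ about the $x_3$ axis, and let $\sigma=\mathrm{diag}(1,1,-1)$. They generate a compact group $G\cong SO(2)\times\mathbb Z_2$. Fix $k\ge1$, and define representations $\rho:G\to O(3)$ and $\hat\rho:G\to SO(3)$ by
\[
\rho(R_\alpha)=R_{k\alpha},\qquad\rho(\sigma)=\sigma,\qquad\hat\rho=(\det\rho)\,\rho .
\]
We call $A$, $\phi$ and a gauge transformation $u$ \emph{equivariant} if, for all $g\in G$,
\begin{equation}\label{equiv}
g^*A=\hat\rho(g)A,\qquad\phi(gx)=\rho(g)\phi(x),\qquad u(gx)=\hat\rho(g)u(x)\hat\rho(g)^{-1}.
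\end{equation}
The condition for $\psi$ is the same as for $\phi$. The corresponding action of $G$ on fields preserves $\Act$: it combines an isometry of $\R^3$, a constant gauge transformation and possibly the sign change $(\phi,\psi)\mapsto(-\phi,-\psi)$. The representation $\rho$ fixes no nonzero vector. Hence a continuous equivariant $\phi$ or $\psi$ vanishes at the origin.

Let $\C_k\subset\C$ be the set of equivariant pairs, and let $M_k=\inf_{\C_k}E$.

\begin{lemma}\label{test}
$\C_k\ne\emptyset$ and $M_k\le C(1+\lambda)k^{3/2}$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Use spherical coordinates $(r,\theta,\varphi)$. Fix a smooth function $\Theta(\theta)$ which vanishes near $0$ and satisfies $\Theta(\pi-\theta)=\pi-\Theta(\theta)$. Put
\[
n=(\sin\Theta\cos k\varphi,\ \sin\Theta\sin k\varphi,\ \cos\Theta).
\]
Then $|dn|\le Ck/r$ and $|\partial_in\times\partial_jn|\le Ck/r^2$. Fix a smooth function $\kappa$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. The fields
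\[
A=-\kappa(2r/R)\,n\times dn,\qquad\phi=\kappa(r/R)\,n
\]
are smooth and equivariant. Since
\[
(n\times\partial_in)\times(n\times\partial_jn)=\partial_in\times\partial_jn,
\]
we have $|F|\le Ck/r^2$, and $F=0$ for $r<R/4$. Also $Dn=0$ on the support of $\phi$. Hence $E\le C(k^2/R+R+\lambda R^3)$. Take $R=\sqrt k$.
\end{proof}

\begin{lemma}\label{sym}
\begin{itemize}
\item[(a)] If $(A,\phi)\in\C_k$, then $\chi$ is equivariant and $I>0$.
\item[(b)] An equivariant weak solution remains equivariant in the gauge of Proposition~\ref{reg}(a).
\item[(c)] If $\phi$ is smooth and equivariant and $|\phi|\to1$, then $\phi/|\phi|$ has degree $\pm k$ on large spheres.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Equivariance follows from uniqueness. Suppose $I=0$. Then $|\chi|$ is constant and $\nabla\chi=-A\times\chi\in L^6_\loc$. So $\chi$ is continuous, and $\chi(0)=0$ forces $\chi\equiv0$. This gives $\phi\in L^6$, which contradicts $1-|\phi|^2\in L^2$.

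(b) Let $A'=u\cdot A$ be the new connection. The gauge transformation $s(x)=u(gx)\hat\rho(g)u(x)^{-1}$ sends $A'$ to $g^*A'$. Both connections are smooth and have no radial component. By \eqref{gauge}, $s$ is smooth and constant along rays. Thus $s\equiv\hat\rho(g)$, which says that $u$ is equivariant.

(c) Let $n=\phi/|\phi|$ on a large sphere with poles $N$ and $S$. By rotational equivariance, $n$ pulls the area form $d\varphi\wedge dx_3$ of the unit sphere back to $k\,d\varphi\wedge dn_3$. Its degree is therefore $k\,(n_3(N)-n_3(S))/2$. Rotational equivariance also gives $n(N)=(0,0,\pm1)$, and the reflection gives $n(S)=-n(N)$.
\end{proof}

Next we need a version of Theorem~\ref{uhl}(b) which preserves \eqref{equiv}. Results of this kind are standard in equivariant gauge theory (cf.\ \cite{Pa}). We give a proof for our setting, using the usual averaging argument for nearby group actions.

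\begin{proposition}\label{comp}
Let $A_j\in H^1_\loc$ be equivariant connections whose curvatures are bounded in $L^2(\R^3)$. Along a subsequence there are equivariant gauge transformations $u_j$ such that $u_j\cdot A_j$ converges weakly in $H^1_\loc$.
\end{proposition}

\begin{proof}
First fix a ball $B$ centered at the origin. By Theorem~\ref{uhl}(b), along a subsequence $A_j'=u_j\cdot A_j$ converges weakly in $H^1(B)$ to some $A'$. After constant gauge transformations and a further subsequence, we may assume $u_j(0)=1$. Put
\[
s_j(g,x)=u_j(gx)\hat\rho(g)u_j(x)^{-1}.
\]
Then $s_j(g,\cdot)$ sends $A_j'$ to $g^*A_j'$, so it is bounded in $H^2(B)$ uniformly in $j$ and $g$.

Let $g_j\to g$. Every subsequence of $s_j(g_j,\cdot)$ has a uniformly convergent subsequence. Its limit sends $A'$ to $g^*A'$ and equals $\hat\rho(g)$ at the origin, and these properties determine it. Hence $s_j$ converges uniformly on $G\times B$.

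Fix $l$ so that $s_l^{-1}s_j-1$ has operator norm less than $\frac12$ for all $j\ge l$. With the normalized Haar measure on $G$, define
\[
m_j(x)=\int_Gs_l(g,x)^{-1}s_j(g,x)\,dg,\qquad v_j=m_j(m_j^Tm_j)^{-1/2}.
\]
The maps $v_j$ take values in $SO(3)$ and are bounded in $H^2(B)$. The identity $s_j(gg',x)=s_j(g,g'x)s_j(g',x)$ gives
\[
m_j(gx)=s_l(g,x)\,m_j(x)\,s_j(g,x)^{-1},
\]
and the same relation holds for $v_j$. It follows that $u_l^{-1}v_ju_j$ is equivariant. It sends $A_j$ to $(u_l^{-1}v_j)\cdot A_j'$, which is bounded in $H^1(B)$.

Now suppose that equivariant transformations $u_j^{(m)}$ on $B_m$ make the sequence bounded in $H^1(B_m)$. Along a subsequence, the first part gives such transformations $u_j'$ on $B_{m+1}$. The maps $t_j=u_j^{(m)}(u_j')^{-1}$ are equivariant, and are bounded in $H^2(B_m)$ by \eqref{gauge}. Let $\beta:\overline{B_{m+1}}\to\overline{B_m}$ be a radial diffeomorphism which is the identity on $B_{m-1/2}$. Then
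\[
u_j^{(m+1)}=(t_j\circ\beta)\,u_j'
\]
is equivariant, makes the sequence bounded in $H^1(B_{m+1})$, and agrees with $u_j^{(m)}$ on $B_{m-1/2}$.

Take the diagonal sequence. Extend its $m$-th gauge transformation to $\R^3$ by composing with a radial diffeomorphism $\R^3\to B_m$ which is the identity on $B_{m-1/2}$. The resulting connections are bounded in $H^1_\loc$, so a subsequence converges weakly.
\end{proof}

\section{Dyons below the threshold}\label{s5}

In this section we prove Theorem~\ref{main} except for the case $\nu=1$. It follows from the next statement.

\begin{proposition}\label{min}
Each of the functionals $\J_\nu$, $0\le\nu<1$, and $\K_q$, $q>0$, attains its minimum on $\C_k$. Let $(A,\phi)$ be a minimizer. In the case of $\K_q$, define $\nu$ by \eqref{nu}. If $\nu>0$, then up to an equivariant gauge transformation and a simultaneous change of sign of $\phi$ and $\chi$, the triple $(A,\phi,\nu\chi)$ is a dyon with parameter $\nu$ and magnetic charge $k$. Moreover,
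\begin{equation}\label{QI}
Q=\frac{\nu I}{4\pi},\qquad I\,\|F\|_2^2\ge16\pi^2k^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{J} and \eqref{K}, $E$ is bounded along a minimizing sequence. After the gauge transformations of Proposition~\ref{comp}, a subsequence of $(A_j,\phi_j)$ converges weakly in $H^1_\loc$. The limit is equivariant and has finite $E$, so it lies in $\C_k$. It is a minimizer by Lemma~\ref{lsc}.

Put $\psi=\nu\chi$. Gauss's law holds by construction. By Lemma~\ref{env} and \eqref{nu}, the derivative of the minimized functional in a direction $(a,b)\in C_c^\infty$ equals
\[
\frac d{dt}\Big|_{t=0}\Act(A+ta,\phi+tb,\psi).
\]
This vanishes when $(a,b)$ is equivariant. Since $(A,\phi,\psi)$ is equivariant, this linear form is $G$-invariant, so it takes the same value on $(a,b)$ as on the average of $(a,b)$ over $G$. Hence it vanishes identically (this is the principle of symmetric criticality \cite{Pl}). Thus $(A,\phi,\psi)$ is a weak solution of \eqref{eq}, with finite energy $E+\nu^2I/2$.

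Proposition~\ref{reg} and Lemma~\ref{sym} show that it is a dyon of degree $\pm k$. Changing the signs of $\phi$ and $\chi$ reverses the degree. Finally, \eqref{QI} follows from \eqref{pyth} and Lemma~\ref{bog}.
\end{proof}

The minimum $M_k$ of $E=\J_0$ is attained, and $E\ge I/2>0$ on $\C_k$. So we may define
\[
q_k(\lambda)=\frac{2\pi k^2}{M_k}.
\]
Lemma~\ref{test} gives $q_k(\lambda)\ge c\sqrt k/(1+\lambda)$.

\begin{proof}[Proof of Theorem~\ref{main}(i) for $\nu<1$]
Take a minimizer of $\J_\nu$. By \eqref{J}, it satisfies $\frac12\|F\|_2^2\le\J_\nu\le M_k$. Then \eqref{QI} gives $I\ge4\pi q_k(\lambda)$, and hence $Q\ge\nu q_k(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Take a minimizer of $\K_q$, and suppose that $I\le4\pi q$. Then
\[
\J_1+4\pi q=\K_q\le M_k+4\pi q .
\]
The potential term in \eqref{J} is positive, because $\phi(0)=0$. So $\|F\|_2^2<2M_k$, and \eqref{QI} gives $I>4\pi q_k(\lambda)\ge4\pi q$, a contradiction. Therefore $\nu=4\pi q/I<1$ and $Q=q$.
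\end{proof}

\section{Dyons at the threshold}\label{s6}

When $\nu=1$, formula \eqref{J} no longer controls $\|D\phi\|_2$. The following result replaces that bound.

\begin{proposition}\label{decay}
Let $(A,\phi,\psi)$ be a smooth solution of \eqref{eq} which satisfies the hypotheses of Proposition~\ref{reg}(b) with $\nu=1$. If $\psi(0)=0$, then the solution has finite energy.
\end{proposition}

We first fix notation and prove three lemmas about such a solution. Constants may depend on the solution. Put
\[
Z=(D\psi,\ \psi\times\phi),\qquad w=1-|\psi|^2,\qquad h=|\phi| .
\]
Gauss's law gives $-\Delta w=2|Z|^2$. Also $w\to0$ at infinity and $w(0)=1$. So $w$ is a positive superharmonic function and $Z\not\equiv0$. Such a function dominates the Newtonian potential of $-\Delta w$, whence
\begin{equation}\label{coul}
w(x)\ge\frac1{2\pi}\int\frac{|Z(y)|^2}{|x-y|}\,dy\ge\frac c{1+|x|}.
\end{equation}

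It is convenient to regard $(A,\phi,\psi)$ as one connection in five dimensions. Let the indices $a,b,c$ run over $0,\dots,4$, and raise them with $\mathrm{diag}(-1,1,1,1,1)$. Put $A_0=\psi$, $A_4=\phi$ and $\partial_0=\partial_4=0$. The curvature $\F$ has components
\[
\F_{ij}=F_{ij},\qquad\F_{i0}=D_i\psi,\qquad\F_{i4}=D_i\phi,\qquad\F_{04}=\psi\times\phi .
\]
System \eqref{eq} reads $D^a\F_{ab}=j_b$, where $j_4=\frac\lambda2(h^2-1)\phi$ and the other $j_b$ vanish. Differentiating the Bianchi identity gives
\begin{equation}\label{wave}
\begin{aligned}
D^2\F_{ab}={}&-\phi\times(\phi\times\F_{ab})+\psi\times(\psi\times\F_{ab})\\
&+D_aj_b-D_bj_a+(\F\times\F)_{ab}.
\end{aligned}
\end{equation}
The last term is a linear combination, with constant coefficients, of cross products of components of $\F$.

Choose $R_0\ge1$ so large that $h$, $|\psi|$ and $\la\phi,\psi\ra$ are at least $\frac12$ within distance $2$ of $\Omega=\{|x|>R_0\}$, and that the local gauges of Proposition~\ref{reg}(b) exist there. In this region put
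\[
n=\psi/|\psi|,\qquad X_{ab}=\psi\times\F_{ab},\qquad Y_{ab}=\la n,\F_{ab}\ra .
\]
Thus $X$ measures the part of $\F$ orthogonal to $n$, called transverse, and $Y$ is the longitudinal part. Their norms are Euclidean norms of all components. Each of the fields
\[
\psi\times\phi,\qquad\phi-\la\phi,n\ra n,\qquad Dn,\qquad D(\phi/h)
\]
is linear in $X$, with coefficients that are bounded together with their covariant derivatives. We write $\QQ(X)$ for any expression quadratic in $X$ with such coefficients. Finally, put
\[
\varepsilon=|Y|+|\nabla Y|+|1-h|+|\nabla h|+|X|^2 .
\]
By Proposition~\ref{reg}(b), $\varepsilon$ is bounded and tends to zero at infinity.

\begin{lemma}\label{trans}
In $\Omega$ we have
\begin{equation}\label{boch}
\tfrac12\Delta|X|^2\ge(w-C\varepsilon)\,|X|^2,
\end{equation}
\begin{equation}\label{local}
|X(x)|^2+|DX(x)|^2\le C\int_{B_{1/2}(x)}|X|^2\le C'\int_{B_1(x)}|Z|^2 .
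\end{equation}
\end{lemma}

\begin{proof}
We examine the three terms of
\[
D^2X=\psi\times D^2\F+D^2\psi\times\F+2D_i\psi\times D_i\F .
\]
For the first, \eqref{wave} gives
\[
\psi\times D^2\F=(h^2-|\psi|^2)X-\la\phi,\F\ra\,\psi\times\phi+\psi\times Dj+\psi\times(\F\times\F).
\]
Here $\la\phi,\F\ra=O(|Y|+|X|^2)$ and $\psi\times Dj=O\big((|1-h|+|\nabla h|)|X|\big)$. The cross product of two transverse vectors is longitudinal, so $\psi\times(\F\times\F)=O(|Y||X|)$. Thus
\[
\psi\times D^2\F=wX+O(\varepsilon|X|).
\]

For the second term, $D^2\psi=\phi\times(\psi\times\phi)$ is $O(|X|)$, and its longitudinal part is $O(|X|^2)$. So $D^2\psi\times\F$ is $O(|X|)$, and its transverse part is $O(\varepsilon|X|)$.

For the third term, write $D_i\psi=Y_{i0}\,n+|\psi|D_in$. Since $\psi\times D_i\F=D_iX-D_i\psi\times\F$, we have
\[
Y_{i0}\,n\times D_i\F=O\big(|Y|(|DX|+|X|)\big).
\]
The remaining piece $|\psi|D_in\times D_i\F$ is $O(|X|)$. Its transverse part involves only $\la n,D_i\F\ra=\partial_iY+O(|X|^2)$, so that part is $O(\varepsilon|X|)$.

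As $X$ is transverse, these estimates give
\begin{equation}\label{lin}
|D^2X|\le C(|X|+|DX|)
\end{equation}
and
\[
\tfrac12\Delta|X|^2\ge|DX|^2+(w-C\varepsilon)|X|^2-C|Y||X||DX| .
\]
Young's inequality now yields \eqref{boch}. The first inequality in \eqref{local} is the interior elliptic estimate for \eqref{lin}, in the gauges of Proposition~\ref{reg}(b).

For the second inequality, observe that
\[
X_{ij}=D_jD_i\psi-D_iD_j\psi,\qquad X_{i4}=D_i(\psi\times\phi)-D_i\psi\times\phi,
\]
while $X_{i0}$ and $X_{04}$ are $O(|Z|)$. So $X$ is a constant coefficient combination of components of $DZ$, plus $O(|Z|)$. Let $0\le\kappa\le1$ be a cutoff function supported in $B_1(x)$ and equal to $1$ on $B_{1/2}(x)$. Integration by parts gives
\[
\int\kappa^4|X|^2\le C\int|Z|\big(\kappa^3|X|+\kappa^4|DX|\big).
\]
Testing $D^2X$ against $\kappa^6X$ and using \eqref{lin} gives $\int\kappa^6|DX|^2\le C\int\kappa^4|X|^2$. The Cauchy--Schwarz inequality then yields $\int\kappa^4|X|^2\le C\int_{B_1(x)}|Z|^2$.
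\end{proof}

In view of \eqref{boch}, we want to show that $\varepsilon=o(w)$. Let $T=1$ on $B_{R_0+1}$ and $T=|X|^2$ elsewhere. Define
\[
N_m(x)=\int\frac{T(y)}{(1+|x-y|)^m}\,dy,\qquad m=1,2 .
\]
Each $N_m$ has comparable values at points whose distance is at most $1$. By \eqref{local}, $T(y)\le C\int_{B_1(y)}T$ for all $y$. (If $|y|\le R_0+\frac32$, this holds because $T$ is bounded and the integral is bounded below.) Consequently
\begin{equation}\label{ker}
\int\frac{T(y)}{|x-y|^m}\,dy\le CN_m(x)\qquad(m=1,2),
\end{equation}
and in the same way
\begin{equation}\label{quad}
|X|^2+|\QQ(X)|+|\nabla\QQ(X)|\le CN_2\qquad\hbox{in }\Omega .
\end{equation}

\begin{lemma}\label{pot}
$N_1\le Cw$, and $N_2=o(N_1)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{local}, Fubini's theorem and \eqref{coul}.

For the second, fix $L\ge2$. Since $\varepsilon\to0$, inequality \eqref{boch} gives $\Delta T\ge-L^{-2}T$ on $B_L(x)$ when $|x|$ is large. The mean value inequality for subsolutions gives
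\[
\sup_{B_{L/2}(x)}T\le CL^{-3}\int_{B_L(x)}T\le CL^{-2}N_1(x),
\]
with $C$ independent of $L$ by scaling. So the ball $B_{L/2}(x)$ contributes at most $CN_1(x)/L$ to $N_2(x)$. Its complement contributes at most $2N_1(x)/L$. As $L$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{long}
$\varepsilon\le CN_2$ for large $|x|$.
\end{lemma}

\begin{proof}
Let $f$ be the two-form with components $Y_{ij}$. Equations \eqref{eq} and the Bianchi identity give, in $\Omega$,
\begin{gather}
\Delta|\psi|=|\psi||Dn|^2+|\psi\times\phi|^2/|\psi|=\QQ(X),\label{l1}\\
df=\la Dn\wedge F\ra=\QQ(X),\label{l2}\\
\partial_iY_{ij}=\la D_in,F_{ij}\ra+\la n\times\phi,D_j\phi\ra=\QQ(X),\label{l3}\\
\big(-\Delta+\tfrac\lambda2h(1+h)\big)(1-h)=h|D(\phi/h)|^2-|\psi\times\phi|^2/h=\QQ(X).\label{l4}
\end{gather}
The other components of $Y$ are determined by
\begin{equation}\label{l5}
Y_{i0}=\partial_i|\psi|,\qquad\la\phi,n\ra Y_{i4}=h\,\partial_ih+\QQ(X),\qquad Y_{04}=0 .
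\end{equation}

Let $\kappa$ be a smooth function which vanishes on $B_{R_0+1/2}$ and equals $1$ outside $B_{R_0+1}$. By \eqref{l1}, the function $\kappa(1-|\psi|)$ has Laplacian $O(T)$ on $\R^3$. By \eqref{ker} and Lemma~\ref{pot}, the Newtonian potential of a source of size $O(T)$ converges and tends to zero at infinity, and its gradient is $O(N_2)$. Since $\kappa(1-|\psi|)$ also tends to zero, Liouville's theorem shows that it equals such a potential. Hence $|Y_{i0}|\le CN_2$.

By \eqref{l2} and \eqref{l3}, both $d(\kappa f)$ and $d^*(\kappa f)$ are $O(T)$. The same argument, with $\Gamma=1/(4\pi|x|)$, gives
\[
\kappa f=d\big(\Gamma*d^*(\kappa f)\big)+d^*\big(\Gamma*d(\kappa f)\big).
\]
Hence $|Y_{ij}|\le CN_2$.

By \eqref{l4} and Kato's inequality, the bounded function $v=|\kappa(1-h)|$ satisfies $-\Delta v+\frac{3\lambda}8v\le CT$ in the sense of distributions. The Green function of $-\Delta+\frac{3\lambda}8$ is at most $C|x|^{-2}$. Hence $|1-h|\le CN_2$.

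It remains to estimate derivatives. Differentiating \eqref{l1}--\eqref{l3} and using \eqref{quad}, we see that $\Delta Y_{i0}$ and $\Delta Y_{ij}$ are $O(N_2)$. The interior gradient estimate on unit balls shows that $\nabla Y_{i0}$ and $\nabla Y_{ij}$ are $O(N_2)$. Applied to \eqref{l4}, and then to its derivative, the same estimate gives $|\nabla h|+|\nabla^2h|\le CN_2$. Finally, \eqref{l5} and \eqref{quad} bound $Y_{i4}$ and $\nabla Y_{i4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decay}]
Lemmas~\ref{pot} and~\ref{long} give $\varepsilon=o(w)$. By \eqref{boch} and \eqref{coul},
\[
\Delta|X|^2\ge\frac c{|x|}\,|X|^2\qquad\hbox{for large }|x| .
\]
The function $|x|^{-6}$ satisfies the opposite inequality for large $|x|$. Since $X\to0$, the maximum principle gives $|X|^2\le C|x|^{-6}$. It follows that $N_2\le C|x|^{-2}$. Lemma~\ref{long} now gives $|\F|+|1-h|\le C|x|^{-2}$, so the energy is finite.
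\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) for $\nu=1$]
Let $\frac12\le\nu_j\nearrow1$. Let $(A_j,\phi_j,\psi_j)$ be the equivariant dyons obtained by minimizing $\J_{\nu_j}$, and let $F^{(j)}$ be their curvatures. Since $\J_{\nu_j}\le M_k$, formula \eqref{J} gives
\begin{equation}\label{unif}
\|F^{(j)}\|_2^2+\frac\lambda4\big\|1-|\phi_j|^2\big\|_2^2+\|\psi_j-\nu_j\phi_j\|^2\le2M_k .
\end{equation}
In particular, $\psi_j-\nu_j\phi_j$ is bounded in $L^6$.

Gauss's law gives $\Delta|\psi_j|^2\ge2|D\psi_j|^2$. By the maximum principle, $|\psi_j|\le\nu_j<1$. Testing the same inequality against a cutoff function bounds $\int_{B_1(x)}|D\psi_j|^2$ uniformly in $x$ and $j$. By \eqref{unif}, such a bound also holds for $D\phi_j$.

By Proposition~\ref{comp}, after equivariant gauge transformations a subsequence converges weakly in $H^1_\loc$ to an equivariant triple $(A,\phi,\psi)$. The convergence is strong in $L^p_\loc$ for $p<6$, so the limit is a weak solution of \eqref{eq}. It inherits all the bounds above, with $\nu=1$. By Proposition~\ref{reg}(a) and Lemma~\ref{sym}(b), we may take it smooth and equivariant. Then $\psi(0)=0$, and Proposition~\ref{decay} shows that its energy is finite.

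By Proposition~\ref{reg}(b) and Lemma~\ref{sym}(c), the limit is a dyon with parameter $1$ and degree $\pm k$. We change the signs of $\phi$ and $\psi$ if necessary. Since $\psi-\phi\in\HH$ and Gauss's law holds, $\psi=\chi(A,\phi)$. Finally, $\|F\|_2^2\le2M_k$, so \eqref{pyth} and Lemma~\ref{bog} give $Q=I/4\pi\ge q_k(\lambda)$.
\end{proof}

\section*{Appendix: Remarks on the hypotheses}

\noindent\textbf{\em \S1. The reflection.} Rotational symmetry alone would not suffice. The vacuum $A=0$, $\phi=(0,0,1)$ is equivariant under rotations for every $k$, and it would be the minimizer. The reflection excludes it and fixes the degree.

\smallskip
\noindent\textbf{\em \S2. The condition $\lambda>0$ at the threshold.} For $\lambda=0$, the dyons obtained from the Bogomolny equations satisfy
\[
\psi=\nu\phi,\qquad *F=\pm\sqrt{1-\nu^2}\,D\phi,\qquad Q=\frac{\nu k}{\sqrt{1-\nu^2}} .
\]
They spread out as $\nu\to1$, and their energy diverges. For $\lambda>0$, the potential term in \eqref{unif} preserves the condition $|\phi|\to1$ in the limit. Positivity of $\lambda$ is used again in \eqref{l4}. It makes $1-|\phi|$ negligible compared with $1-|\psi|$, so that the Higgs field does not cancel the Coulomb term in \eqref{boch}.

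\smallskip
\noindent\textbf{\em \S3. What is not proved.} For $\nu>1$ the transverse squared mass is negative, and one does not expect dyons with $k\ne0$. We do not prove this. We also do not claim that $q_k(\lambda)$ is the largest possible electric charge. The minimization takes place in the symmetric class, so it gives no information on stability under general perturbations.

\end{document}
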